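\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vf}{\mathbf{f}}
\DeclareMathOperator{\rank}{rank}

\title{List coloring in intersections of matroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni, Berger, Guo and Kotlar proved by topological means that if $\C$ is the intersection of matroids $\M_1,\dots,\M_k$, then its list chromatic number exceeds neither $k\chi(\C)$ nor $(2k-1)\max_i\chi(\M_i)$. Both bounds follow from the bound $1+\sum_i(\chi(\M_i)-1)$, recently obtained by an algorithm of B\'erczi, Chandrasekaran, Chekuri, Liu and Ravi. We give a simpler proof of this stronger bound. It consists of two extremal choices, and its only prerequisite is the definition of a matroid.
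\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Complexes, colorings, and list colorings}

Fix a finite non-empty set~$V$. We abbreviate $A\setminus\{v\}$ to $A-v$. By a \emph{complex} we mean a family $\C$ of subsets of $V$ that is closed under taking subsets and contains all singletons.

A function on $V$ is \emph{$\C$-respecting} if the preimage of each of its values belongs to~$\C$. The \emph{chromatic number} $\chi(\C)$ is the least number of members of $\C$ that cover~$V$. Equivalently, it is the least $d$ admitting a $\C$-respecting function $V\to\{0,\dots,d-1\}$. The \emph{list chromatic number} $\chi_\ell(\C)$ is the least $p$ such that, whenever each $v\in V$ is given a list $L_v$ of $p$ colors, some $\C$-respecting function $c$ satisfies $c(v)\in L_v$ for all~$v$.

\subsection{Matroids}

A \emph{matroid} is a complex $\M$ obeying the augmentation axiom: if $I,J\in\M$ and $|I|<|J|$, then $I\cup\{v\}\in\M$ for some $v\in J\setminus I$. Thus our matroids have no loops, as in~\cite{ABGK}. Members of $\M$ are \emph{independent}, other subsets of $V$ are \emph{dependent}, and minimal dependent sets are \emph{circuits}. So a function is $\M$-respecting exactly when it is constant on no circuit. We write $\rank(A)$ for the largest size of an independent subset of~$A$.

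The axiom will be used only through the following textbook fact.

\begin{observation}\label{ob:circuit}
An element $v\in A$ lies in a circuit contained in $A$ if and only if $\rank(A-v)=\rank(A)$.
\end{observation}

\begin{proof}
If $C$ is a circuit with $v\in C\subseteq A$, augment $C-v$ to a largest independent subset of $A$. This subset avoids $v$, so the ranks are equal. Conversely, if a largest independent subset $B$ of $A$ avoids $v$, then $B\cup\{v\}$ contains a circuit, which must pass through~$v$.
\end{proof}

\section{Preview}

Our aim is a simple proof of the main result of Aharoni, Berger, Guo and Kotlar.

\begin{theorem}[Theorem 5.3 and Corollary 7.2 in~\cite{ABGK}]\label{thm:ABGK}
If $\C$ is the intersection of matroids $\M_1,\dots,\M_k$ on $V$, then
\[
\chi_\ell(\C)\le k\chi(\C)
\quad\text{and}\quad
\chi_\ell(\C)\le (2k-1)\max_{1\le i\le k}\chi(\M_i).
\]
\end{theorem}

The case $k=1$ is due to Seymour~\cite{Seymour}. The proof in~\cite{ABGK} combines the topological Hall theorem with estimates on the connectivity of~$\C$, continuing the work of Aharoni and Berger~\cite{AB}. For $k=2$, Berger and Guo~\cite{BG} obtained the bound $\chi(\M_1)+\chi(\M_2)$, also topologically. A stronger statement is now known, and it is the one we prove.

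\begin{theorem}[B\'erczi--Chandrasekaran--Chekuri--Liu--Ravi~\cite{BCCLR}]\label{thm:sum}
If $\C$ is the intersection of matroids $\M_1,\dots,\M_k$ on $V$, then
\[
\chi_\ell(\C)\le 1+\sum_{i=1}^k\big(\chi(\M_i)-1\big).
\]
\end{theorem}

With $\chi(\C)$ on the left, this was proved by Aharoni, Berger, Jo\'o, Kotlar and Ziv~\cite{ABJKZ}, and, when all but one of the matroids are representable, by Arndt, Geelen and Swamy~\cite{AGS}. The idea of~\cite{ABJKZ} is to take one coloring of each matroid, add them as integer-valued functions, and optimize the sum lexicographically. It is carried out by padding the matroids so that they split into bases, and following a family of potential functions through repeated applications of the multiple base exchange theorem.

The simplest earlier proof for lists that we know is that of~\cite{BCCLR}, which has two parts. The first is a greedy algorithm. It maintains an extendable partial coloring of each matroid, tracks the lowest value that each element can take in an extension, and counts rejections. The second is a lemma ensuring that the algorithm produces independent sets. This lemma is proved by exchanging along a shortest cycle in an auxiliary digraph, with the help of Krogdahl's unique matching lemma~\cite{Krogdahl}.

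We borrow the sum of colorings from~\cite{ABJKZ} and the statement of the lemma from~\cite{BCCLR}, and simplify both parts. In Section~\ref{sec:tool} the lemma gets a new proof: we choose a suitable minimal set and change the value of all its elements at once. One chain of rank inequalities then replaces the digraph, the cycle and Krogdahl's lemma. In Section~\ref{sec:list} the algorithm is replaced by a single extremal choice, with the sum of colorings read as a position in the list. These two sections prove Theorems~\ref{thm:ABGK} and~\ref{thm:sum} in full. Section~\ref{sec:online} shows that the argument also gives the on-line version from~\cite{BCCLR}. It does not give the polynomial running time of~\cite{BCCLR}, or the connectivity estimates of~\cite{ABGK}.

\section{A recoloring tool}\label{sec:tool}

In every dependent set, some element can have its value lowered without disturbing anything outside the set.

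\begin{lemma}\label{lem:lower}
Let $\M$ be a matroid, let $f:V\to\{0,\dots,d-1\}$ be $\M$-respecting, and let $S$ be a dependent set. Then there is an $\M$-respecting $g:V\to\{0,\dots,d-1\}$ that agrees with $f$ outside $S$ and satisfies $g(u)<f(u)$ for some $u\in S$.
\end{lemma}

\begin{proof}
For $v\in V$ let $I_v=\{w\in V\mid f(w)=f(v)\}$. Choose a minimal non-empty set $Z\subseteq S$ such that
\begin{equation}\label{eq:Z}
\text{every $v\in Z$ lies in a circuit contained in $I_v\cup Z$.}
\end{equation}
This is possible since any circuit in $S$ satisfies~\eqref{eq:Z}. As the sets $I_v$ are independent, $|Z|\ge 2$.

Let $g=f$ outside $Z$. For each $u\in Z$, use the minimality of $Z$ to pick $v\in Z-u$ that lies in no circuit contained in $I_v\cup(Z-u)$, and put $g(u)=f(v)$. By~\eqref{eq:Z}, the set $I_v\cup(Z-u)$ differs from $A:=I_v\cup Z$. Hence it equals $A-u$, and $u\notin I_v$. The latter means that
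\begin{equation}\label{eq:moves}
g(u)\ne f(u).
\end{equation}
Since $v$ lies in a circuit in $A$ but in none in $A-u$, Observation~\ref{ob:circuit} gives
\[
\rank(A-u-v)<\rank(A-u)\le\rank(A)=\rank(A-v).
\]
So, by the same observation,
\begin{equation}\label{eq:free}
\text{$u$ lies in no circuit contained in $A-v$.}
\end{equation}

Suppose that $g$ is constant on a circuit $C$. Since $f$ is not, $C$ contains some $u\in Z$. Let $v$ and $A$ be those chosen for $u$, so that $g$ takes the value $f(v)$ on $C$. Then $C\setminus Z\subseteq I_v$. Also $v\notin C$, because \eqref{eq:moves} holds for every element of $Z$, including~$v$. Thus $u\in C\subseteq A-v$, contradicting~\eqref{eq:free}. This shows that $g$ is $\M$-respecting.

Finally, take $u\in Z$ with $f(u)$ largest. As $g(u)\in f(Z)$, \eqref{eq:moves} yields $g(u)<f(u)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:lower} is an equivalent form of~\cite[Lemma 2.1]{BCCLR}. The proof there permutes the values of $f$ along a cycle, whereas our $g$ need not be a rearrangement of~$f$. For instance, if $V$ is a circuit of size $3$ and $f=(0,0,1)$, then $Z=V$ and $g=(1,1,0)$.
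\end{remark}

\section{List coloring}\label{sec:list}

Let $\C$ be the intersection of matroids $\M_1,\dots,\M_k$, and let $N=\sum_{i=1}^k(\chi(\M_i)-1)$. Call $\vf=(f_1,\dots,f_k)$ a \emph{system} if each $f_i$ is an $\M_i$-respecting function from $V$ to $\{0,\dots,\chi(\M_i)-1\}$. The set of systems is finite and non-empty.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let lists of size $N+1$ be given. Name the colors $1,\dots,m$, and write each list in increasing order, as $L_v(0)<L_v(1)<\dots<L_v(N)$. Every system defines a choice of colors from the lists, by
\[
c(v)=L_v\big(f_1(v)+\dots+f_k(v)\big).
\]
Take a system for which the sequence $\big(|c^{-1}(1)|,\dots,|c^{-1}(m)|\big)$ is lexicographically largest. We claim that $c$ is $\C$-respecting.

If not, some color class $S=c^{-1}(j)$ is dependent in some $\M_i$. Apply Lemma~\ref{lem:lower} to $\M_i$, $f_i$ and $S$, and replace $f_i$ by the resulting function. All elements outside $S$ keep their colors, and some element of $S$ receives a color smaller than $j$. So none of the first $j-1$ terms of the sequence decreases, and at least one of them increases. This contradicts the choice of the system.
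\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ABGK}]
Theorem~\ref{thm:sum} gives $\chi_\ell(\C)\le k\max_i\chi(\M_i)$. The first bound follows since $\C\subseteq\M_i$ implies $\chi(\M_i)\le\chi(\C)$, and the second since $k\le 2k-1$.
\end{proof}

\begin{remark}
The use of an extremal integer vector to select a point of a grid, here $\prod_v L_v$, was suggested by Ta-Shma's proof of the isolation lemma~\cite{TaShma} and by the tropical Nullstellensatz of Grigoriev and Podolskii~\cite{GP}. Its counterpart in~\cite{BCCLR} is the count of rejections.
\end{remark}

Equality can hold in Theorem~\ref{thm:sum}.

\begin{example}[Section 4 in~\cite{BCCLR}]
Let $k$ be odd and $|V|=k+1$. Split the complete graph on $V$ into $k$ perfect matchings, and let the circuits of $\M_i$ be the edges of the $i$th matching. Then $\chi(\M_i)=2$ for all $i$. No pair belongs to $\C$, so $\chi_\ell(\C)=k+1$.
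\end{example}

\section{On-line list coloring}\label{sec:online}

We keep the notation of Section~\ref{sec:list}. In the on-line setting, introduced for graphs by Schauz~\cite{Schauz} and Zhu~\cite{Zhu}, the lists are disclosed one color at a time. In round $j$ we learn the set $F_j\subseteq V$ of elements that are offered color $j$, and must at once choose the class $S_j\subseteq F_j$ of this color, with $S_j\in\C$. The lexicographic choice can be made round by round, which gives the existence part of~\cite[Theorem 1.4]{BCCLR}.

\begin{theorem}[\cite{BCCLR}]
There is a strategy under which every element is colored by the time it has received $N+1$ offers.
\end{theorem}

\begin{proof}
For a system $\vf$, let $T_j(\vf)$ be the set of those $v\in F_j$ that belong to exactly $f_1(v)+\dots+f_k(v)$ of the sets $F_1,\dots,F_{j-1}$. For fixed $\vf$ the sets $T_1(\vf),\dots,T_j(\vf)$ are disjoint, and they cover every element that has received $N+1$ offers by round~$j$.

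In round $j$ consider the systems $\vf$ with $T_h(\vf)=S_h$ for all $h<j$. For $j>1$ these include the system chosen in the previous round. Choose one maximizing $|T_j(\vf)|$, and set $S_j=T_j(\vf)$.

It remains to check that $S_j\in\C$. If $S_j\notin\M_i$, then Lemma~\ref{lem:lower}, applied to $\M_i$, $f_i$ and $S_j$, yields a system $\vf'$ with $T_h(\vf')\supseteq S_h$ for all $h<j$, at least one inclusion being strict. The first $h$ with strict inclusion contradicts the choice made in round~$h$.
\end{proof}

\end{document}
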